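\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Unitary signatures of boundary links and a conjecture of Friedl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
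Let $C_{2q-1}(F_m)$, $q\ge 2$, be the cobordism group of $m$-component boundary links in $S^{2q+1}$ with a chosen map to the free group $F_m$. Friedl conjectured that a class is torsion if its $\rho$-invariant vanishes on a dense set of unitary representations of $F_m$ in every dimension. We disprove this for all $m\ge 2$ and $q\ge 2$: the $\rho$-invariant vanishes on a free abelian subgroup of infinite rank. We then compute its kernel. A semidefinite feasibility condition singles out some of Sheiham's signatures, and the generic values of $\rho$ carry exactly the same information as these. We also show that for a Seifert matrix of size $d$, representations of dimension $(d+1)^3$ suffice.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $F_m$ be the free group on $x_1,\dots,x_m$. An \emph{$F_m$-link} is a link $L$ of $m$ spheres of dimension $2q-1$ in $S^{2q+1}$, together with a homomorphism from the link group onto $F_m$ that sends a system of meridians to the $x_i$. A link admits such a homomorphism if and only if its components bound disjoint Seifert manifolds. For $q\ge 2$, the cobordism classes of $F_m$-links form an abelian group $C_{2q-1}(F_m)$ \cite{cs}, which Ko \cite{ko} and Mio \cite{mio} described in terms of Seifert matrices.

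There are two kinds of signature invariant on this group. The first is due to Levine \cite{leveta}. Put $R_k=\Hom(F_m,U(k))$. The reduced eta invariants of the manifold obtained by surgery on $L$ give functions
\begin{equation}\label{intro:rho}
\rho_L:R_k\to\mathbb{R}\qquad (k\ge 1),
\end{equation}
and the functions of cobordant $F_m$-links agree on a dense open set. The second is due to Sheiham \cite{shei}. It is a family of homomorphisms
\begin{equation}\label{intro:s}
s_S:C_{2q-1}(F_m)\to\Z
\end{equation}
indexed by the simple self-dual complex representations $S$ of a certain quiver. Sheiham proved that the common kernel of the $s_S$ is the torsion subgroup.

For knots, \eqref{intro:rho} also detects every class of infinite order \cite{levknot,matu}. Friedl conjectured in \cite[Conjecture 4.6]{friedl} that this holds for every $m$: if $q\ge 2$ and $\rho_L$ vanishes on a dense subset of each $R_k$, then $L$ is torsion in $C_{2q-1}(F_m)$. The question is also discussed by Levine \cite{levconc}. Our first result is that the conjecture fails for links.

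\begin{thm}\label{intro:counter}
Let $m\ge 2$ and $q\ge 2$. Then $C_{2q-1}(F_m)$ has a free abelian subgroup of infinite rank with the following property. If the class of $L$ belongs to it, then for every $k$, $\rho_L$ vanishes on a dense open subset of $R_k$.
\end{thm}

The subgroup comes from the explicit $4\times 4$ Seifert matrices \eqref{eq:An}. Their twisted signatures vanish at every unitary representation, including those with values in a finite von Neumann algebra (Proposition \ref{prop:vanish}).

Our main result says which part of \eqref{intro:s} is seen by \eqref{intro:rho}. A representation $S$ as above is a vector space $S_1\oplus\dots\oplus S_m$ with an endomorphism $a$. Choose a basis of each $S_i$ and let $\pi_i$ be the projection onto $S_i$. We call $S$ \emph{visible} if there is a positive definite matrix $\Gamma$ such that
\begin{equation}\label{intro:visible}
\pi_i(a\Gamma-\Gamma a^*)\pi_i=0\qquad (1\le i\le m).
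\end{equation}

\begin{thm}\label{intro:main}
Let $L$ be an $F_m$-link of odd dimension with a Seifert matrix of size $d$. The following are equivalent.
\begin{itemize}
\item[i)] For every $k$, $\rho_L$ vanishes on a dense subset of $R_k$.
\item[ii)] $\rho_L$ vanishes on a dense subset of $R_k$ for $k=(d+1)^3$.
\item[iii)] $s_S(L)=0$ for every visible $S$.
\end{itemize}
\end{thm}

After stating his conjecture, Friedl asks whether it is enough to test representations up to a computable dimension. By Theorem \ref{intro:counter}, no such test decides whether $L$ is torsion. Theorem \ref{intro:main} gives the requested bound for the vanishing of $\rho_L$.

The proofs concern hermitian linear pencils evaluated at matrices of all sizes. The closest earlier work on these is that of Klep and Vol\v{c}i\v{c} \cite{kv} and of Helton, Klep and Vol\v{c}i\v{c} \cite{hkv1,hkv2}. They recover an irreducible pencil from the set of matrix points where it is singular, and \cite{hkv2} does this for hermitian points when the signature is assumed to be nonconstant. Proposition \ref{prop:visible} is a separation result of the same kind. It starts from condition \eqref{intro:visible} and bounds the size of the matrices. The dual form of \eqref{intro:visible}, given in Lemma \ref{lem:alternative}, is a version of the block diagonal scalings of robust control \cite{doyle}. We do not use the results of these four papers.

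Section \ref{sec:prelis} states the results we quote and rewrites $\rho_L$ as the signature of a pencil. Section \ref{sec:examples} proves Theorem \ref{intro:counter}. Section \ref{sec:border} describes how the kernel of a pencil changes when the matrices substituted in it are enlarged. This is applied in Section \ref{sec:simple}, first to the simple modules that are not visible (Proposition \ref{prop:invisible}) and then to those that are (Proposition \ref{prop:visible}). Theorem \ref{intro:main} is deduced in Section \ref{sec:kernel}.

\section{Preliminaries}\label{sec:prelis}

\subsection{Seifert matrices}
Fix $m,q\ge 1$ and put $\epsilon=(-1)^q$. A \emph{Seifert matrix} is a square integer matrix $A$, divided into $m\times m$ blocks with square diagonal blocks, such that
\[
\phi=A+\epsilon A^t
\]
is block diagonal and invertible over $\Z$. Blocks of size zero are allowed. We write $\pi_i$ for the projection onto the $i$-th block and put
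\[
\psi=A-\epsilon A^t.
\]
The matrix $A$ is \emph{metabolic} if it vanishes, as a bilinear form, on a sum of direct summands of half rank, one in each block. Seifert matrices modulo metabolic ones form a group $G(m,\epsilon)$ under block sum. An $F_m$-link determines disjoint Seifert manifolds up to cobordism, and their linking form is a Seifert matrix.

\begin{thm}[Ko \cite{ko}]\label{thm:ko}
The homomorphism $C_{2q-1}(F_m)\to G(m,\epsilon)$ so obtained is bijective if $q\ge 3$. If $q=2$ it is injective and its image has index $2^m$.
\end{thm}

Fix $\kappa\in\C$ with $\kappa^2=-\epsilon$. The matrices
\begin{equation}\label{eq:PhiPsi}
\Phi=\kappa\sqrt{-1}\,\phi,\qquad \Psi=\kappa\psi
\end{equation}
are hermitian. Let $\Phi_i$ be the diagonal blocks of $\Phi$. For $U=(U_1,\dots,U_m)\in U(k)^m=R_k$, put $T=\sum_i\pi_i\otimes U_i$. Writing $A$ for $A\otimes 1$, and likewise for other constant matrices, set
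\[
M_A(U)=\kappa(A+\epsilon TA^t)(1-T^{-1}).
\]
Since $T$ commutes with $\phi$, we have
\begin{equation}\label{eq:M}
2M_A(U)=\kappa\phi(T-T^{-1})+(1-T)\Psi(1-T)^*.
\end{equation}
In particular $M_A(U)$ is hermitian. For a unitary matrix $u$, put $\eta(u)=\sum(1-2\theta)$, where the sum runs with multiplicity over the eigenvalues $\exp(2\pi\sqrt{-1}\,\theta)$ of $u$ with $0<\theta<1$.

\begin{thm}[Friedl {\cite[Theorem 4.5]{friedl}}]\label{thm:friedl}
If $A$ is a Seifert matrix of $L$, then
\begin{equation}\label{eq:rho}
\rho_L(U)=\pm\sign M_A(U)\pm\sum_{i=1}^m\sign(\Phi_i)\,\eta(U_i).
\end{equation}
\end{thm}

The two signs depend only on $q$ and on conventions, and play no role below. We write $\rho_A$ for the right hand side of \eqref{eq:rho}.

\subsection{Hermitian modules}
By a \emph{module} we mean a finite dimensional complex vector space $V=V_1\oplus\dots\oplus V_m$ with an endomorphism $a$. Homomorphisms commute with $a$ and with the projections $\pi_i$. We choose a basis of each $V_i$, write $*$ for the conjugate transpose, and identify a hermitian matrix $H$ with the form $(v,w)\mapsto v^*Hw$.

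A \emph{hermitian module} is a module with a nonsingular hermitian form $\Phi$ for which $a$ and the $\pi_i$ are self-adjoint. It is \emph{metabolic} if it has a submodule equal to its own orthogonal complement. Let $W$ be the Witt group of hermitian modules modulo metabolic ones. A Seifert matrix $A$ gives a hermitian module $V_A$, with $\Phi$ as in \eqref{eq:PhiPsi} and $a=\Phi^{-1}\Psi$. If $A$ vanishes on a graded subspace $P$ of half the dimension, then so do $\Phi$ and $\Psi$, whence $aP\subset P^\perp=P$. Thus $A\mapsto V_A$ induces a homomorphism $G(m,\epsilon)\to W$.

In each isomorphism class of simple modules that admit a hermitian structure, choose one hermitian module. Let $\mathcal{S}$ be the set of these. The following is the d\'evissage theorem of Quebbemann, Scharlau and Schulte, as applied by Sheiham.

\begin{thm}[\cite{qss,shei}]\label{thm:devissage}
The group $W$ is free abelian with basis $\mathcal{S}$. If
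\[
[V]=\sum_{S\in\mathcal{S}}s_S(V)[S],
\]
then each $S$ with $s_S(V)\ne 0$ is a composition factor of $V$.
\end{thm}

The invariants \eqref{intro:s} are $s_S(L)=s_S(V_A)$, where $A$ is a Seifert matrix of $L$.

\subsection{Signature functions}
Let $\cH_k$ be the real vector space of $m$-tuples of hermitian $k\times k$ matrices. For a hermitian module $V$ and $X\in\cH_k$, put
\[
a_X=a\otimes 1+\sum_i\pi_i\otimes X_i,\qquad
\cL_V(X)=\Phi a_X,\qquad
\sigma_V(X)=\sign\cL_V(X).
\]
Here $\cL_V(X)$ is a hermitian form on $V\otimes\C^k$. We call $X$ \emph{regular} for $V$ if $a_X$ is invertible. For any signs $\delta_i=\pm 1$ and large real $r$, the point $(\delta_1r,\dots,\delta_mr)$ is regular, and
\begin{equation}\label{eq:infinity}
\sigma_V(\delta_1r,\dots,\delta_mr)=k\sum_i\delta_i\sign\Phi_i.
\end{equation}
So $\det a_X$ is a nonzero polynomial, the regular points form a dense open set, and $\sigma_V$ is locally constant on that set. We say that $\sigma_V$ \emph{vanishes in dimension $k$} if it is zero at all regular points of $\cH_k$. It is equivalent to ask that it be zero on some dense subset.

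\begin{lem}\label{lem:additive}
Let $V$ be a hermitian module.
\begin{itemize}
\item[i)] We have $\sigma_V=\sum_Ss_S(V)\sigma_S$ on a dense open subset of each $\cH_k$.
\item[ii)] If $\sigma_V$ vanishes in dimension $k$, then it vanishes in every dimension $l\le k$.
\end{itemize}
\end{lem}
\begin{proof}
The function $\sigma_V$ is additive in $V$. If $V$ is metabolic, then $\cL_V(X)$ vanishes on a subspace of half the dimension, so $\sigma_V(X)=0$ for regular $X$. This gives i). For ii), note that $\sigma_V(X\oplus Y)=\sigma_V(X)+\sigma_V(Y)$. Applying this to $k$ copies of a regular $Y\in\cH_1$ gives $\sigma_V(Y)=0$. Now add $k-l$ copies of $Y$ to a regular $X\in\cH_l$.
\end{proof}

\begin{lem}\label{lem:rhosigma}
Let $A$ be a Seifert matrix and $k\ge 1$. The following are equivalent: $\rho_A$ vanishes on a dense subset of $R_k$; it vanishes on a dense open subset of $R_k$; $\sigma_{V_A}$ vanishes in dimension $k$.
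\end{lem}
\begin{proof}
The Cayley transform $\sqrt{-1}X_i=(1+U_i)(1-U_i)^{-1}$ identifies $\cH_k$ with the dense open set of those $U\in R_k$ for which $1-T$ is invertible. By \eqref{eq:M},
\[
2M_A(U)=(1-T)\,\cL_{V_A}(X)\,(1-T)^*,
\]
so $\sign M_A(U)=\sigma_{V_A}(X)$. Let $\Omega\subset R_k$ correspond to the regular points. The function $\rho_A$ is continuous on $\Omega$.

Suppose that $\rho_A$ vanishes on a dense set, and hence on $\Omega$. For $U\in\Omega$ and small $t$, multiplying $U_i$ by $\exp(2\pi\sqrt{-1}\,t)$ changes $\rho_A$ by $\pm 2kt\sign\Phi_i$. So $\sign\Phi_i=0$ for all $i$, and then $\sigma_{V_A}$ vanishes in dimension $k$ by \eqref{eq:rho}. Conversely, if $\sigma_{V_A}$ vanishes in dimension $k$, then $\sign\Phi_i=0$ for all $i$ by \eqref{eq:infinity}, and $\rho_A$ vanishes on $\Omega$.
\end{proof}

\section{The matrices \texorpdfstring{$A_n$}{An}}\label{sec:examples}

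In this section $m\ge 2$. For $n\ge 2$, let
\begin{equation}\label{eq:An}
A_n=\left[\begin{array}{cc|cc}
0&n+1&1&1\\
-\epsilon n&0&1&1\\ \hline
-\epsilon&-\epsilon&0&n+1\\
-\epsilon&-\epsilon&-\epsilon n&0
\end{array}\right],
\end{equation}
the blocks with index greater than $2$ being empty. Put $N=2n+1$ and let $J$ be the $2\times 2$ matrix with all entries $1$. Then $\phi$ is block diagonal, and for $i=1,2$ we have
\begin{equation}\label{eq:blocks}
\phi_{ii}=\begin{bmatrix}0&1\\ \epsilon&0\end{bmatrix},\qquad
\psi_{ii}=\begin{bmatrix}0&N\\ -\epsilon N&0\end{bmatrix},\qquad
\psi_{12}=2J,\qquad \psi_{21}=-2\epsilon J.
\end{equation}
So $A_n$ is a Seifert matrix.

\begin{lem}\label{lem:independent}
The classes of the $A_n$, $n\ge 2$, are linearly independent in $G(m,\epsilon)$.
\end{lem}
\begin{proof}
The endomorphism $b=\sqrt{-1}\,a=\phi^{-1}\psi$ of $V_{A_n}$ has diagonal blocks $\diag(-N,N)$. Hence the algebra generated by $b$ and the $\pi_i$ contains the four coordinate projections, and every submodule is spanned by coordinate vectors. All entries of the two off-diagonal blocks of $b$ are nonzero. So a submodule that contains one coordinate vector contains all four, and $V_{A_n}$ is simple. The eigenvalues of $\pi_1b\pi_1$ determine $n$, so these modules are pairwise nonisomorphic. By Theorem \ref{thm:devissage}, their classes are linearly independent in $W$.
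\end{proof}

Formula \eqref{eq:M} makes sense for unitaries $U_i$ in a von Neumann algebra $\cN$ with a faithful normal finite trace. Let $\tau$ be the induced trace on matrices over $\cN$. The signature of a self-adjoint matrix $M$ is then $\tau(1_{(0,\infty)}(M))-\tau(1_{(-\infty,0)}(M))$. For $\cN=M_k(\C)$ with the usual trace, this is the ordinary signature.

\begin{prop}\label{prop:vanish}
For every $n\ge 2$ and all unitaries $U_1,\dots,U_m\in\cN$, the signature of $M_{A_n}(U)$ is zero.
\end{prop}
\begin{proof}
Let $z_\pm=(1,\pm\bar\kappa)^t\in\C^2$. Using \eqref{eq:blocks} and $\bar\kappa=-\epsilon\kappa$, we get
\[
z_\pm^*\phi_{ii}z_\pm=0,\qquad
z_\pm^*\Psi_{ii}z_\pm=\pm N\|z_\pm\|^2.
\]
Let $p_\pm$ be the orthogonal projection of $\C^2\oplus\C^2$ onto $\C z_\pm\oplus\C z_\pm$. The off-diagonal part of $\Psi$ has norm $\|2J\|=4$, and $N\ge 5$. Hence
\begin{equation}\label{eq:definite}
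p_\pm\phi p_\pm=0,\qquad \pm p_\pm\Psi p_\pm\ge p_\pm.
\end{equation}

Put $M=M_{A_n}(U)$, and let $e$ be the projection onto the orthogonal complement of $\ker(1-T)$. Then $M=eMe$. The projections $p_\pm$ commute with $T$ and $e$, and $\tau(ep_\pm)=\tau(e)/2$. By \eqref{eq:M} and \eqref{eq:definite}, every nonzero $v$ in the range of $ep_\pm$ satisfies
\[
\pm 2\langle v,Mv\rangle\ge\|(1-T)^*v\|^2>0.
\]
So the ranges of $ep_+$ and $1_{(-\infty,0]}(M)$ meet only in $0$. It follows that $\tau(1_{(0,\infty)}(M))\ge\tau(e)/2$. In the same way $\tau(1_{(-\infty,0)}(M))\ge\tau(e)/2$. These two traces add up to at most $\tau(e)$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:counter}]
Let $H\subset G(m,\epsilon)$ be the subgroup generated by the $A_n$. By Lemma \ref{lem:independent} and Theorem \ref{thm:ko}, its preimage in $C_{2q-1}(F_m)$ is free abelian of infinite rank. If the class of $A$ lies in $H$, then $\sigma_{V_A}$ vanishes in every dimension, by Proposition \ref{prop:vanish} and Lemma \ref{lem:additive}. Now apply Lemma \ref{lem:rhosigma}.
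\end{proof}

\section{Bordered matrices}\label{sec:border}

Let $V$ be a hermitian module. We identify $V\otimes\C^k$ with $\Hom(\C^k,V)$ by $\xi\otimes x\mapsto\xi x^t$. Then
\begin{equation}\label{eq:asmaps}
a_Xf=af+\sum_i\pi_ifX_i^t.
\end{equation}
Let $X\in\cH_k$ and $Y\in\cH_l$, and let $C=(C_1,\dots,C_m)$ be a tuple of $l\times k$ matrices. Define $X\#_CY\in\cH_{k+l}$ and $c:V\otimes\C^k\to V\otimes\C^l$ by
\[
(X\#_CY)_i=\begin{bmatrix}X_i&C_i^*\\ C_i&Y_i\end{bmatrix},\qquad
c=\sum_i\pi_i\otimes C_i.
\]

\begin{lem}\label{lem:schur}
Assume that $Y$ is regular for $V$, and let $t$ be real. Put $Q=c^*\Phi a_Y^{-1}c$, a hermitian form on $V\otimes\C^k$. Then
\[
\ker\cL_V(X\#_{tC}Y)=\{(f,-t\,a_Y^{-1}cf):f\in\ker(\cL_V(X)-t^2Q)\}.
\]
For small $t$, this kernel has dimension at most $\dim\ker\cL_V(X)$. The inequality is strict for small $t\ne 0$ if some $f\in\ker\cL_V(X)$ has $f^*Qf\ne 0$.
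\end{lem}
\begin{proof}
Since $\Phi$ commutes with the $\pi_i$, the Schur complement of $\cL_V(Y)$ in $\cL_V(X\#_{tC}Y)$ is $\cL_V(X)-t^2Q$. This gives the first two assertions. For the last one, let $E$ be a complement of $\ker\cL_V(X)$. The determinant of $\cL_V(X)-t^2Q$ on $E\oplus\C f$ is
\[
-t^2(f^*Qf)\det(\cL_V(X)|_E)+O(t^4),
\]
which is nonzero for small $t\ne 0$.
\end{proof}

We shall use borders of rank one. Given an index $i$ and vectors $u\in\C^k$ and $y\in\C^l$, let $C(i,u,y)$ be the tuple with $C_i=yu^t$ and all other entries zero. For this tuple,
\begin{equation}\label{eq:rankone}
cf=(\pi_ifu)\otimes y.
\end{equation}

\begin{lem}\label{lem:resolvent}
Let $S$ be a simple module of dimension at most $d$. Let $\xi\in S$ and $\lambda\in\Hom_\C(S,\C)$ be nonzero. Then for all $Y$ in a dense open subset of $\cH_{d+1}$, the map $a_Y$ is invertible and
\[
(\lambda\otimes 1)\,a_Y^{-1}(\xi\otimes 1)\ne 0\quad\text{in }M_{d+1}(\C).
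\]
\end{lem}
\begin{proof}
The expression is a rational function of a tuple $Y$ of complex matrices, and hermitian tuples are Zariski dense among these. So it suffices to show that this function is not identically zero.

Suppose it is. Substitute $Y_i=(tZ_i)^{-1}$ with $Z_i$ invertible, and expand at $t=0$. Up to sign, the coefficient of $t^{l+1}$ is
\begin{equation}\label{eq:coefficient}
\sum_{i_0,\dots,i_l}\lambda(\pi_{i_0}a\pi_{i_1}a\cdots a\pi_{i_l}\xi)\,Z_{i_0}\cdots Z_{i_l}.
\end{equation}
It vanishes for all invertible $Z_i$, and so for all $Z_i$. Fix $l\le d-1$ and indices $i_0,\dots,i_l$, and let $Z_i$ be the sum of the matrix units $E_{j+1,j+2}$ over those $j$ with $i_j=i$. The $(1,l+2)$ entry of \eqref{eq:coefficient} is then $\lambda(\pi_{i_0}a\cdots a\pi_{i_l}\xi)$, which must be zero.

Let $S(r)$ be the span of the vectors $\pi_{i_0}a\cdots a\pi_{i_l}\xi$ with $l\le r$. Then $S(0)\ne 0$, and the $S(r)$ increase strictly until they reach a submodule. Since $S$ is simple, $S(d-1)=S$. So $\lambda=0$, a contradiction.
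\end{proof}

\section{The signature function of a simple module}\label{sec:simple}

\begin{defi}\label{defi:visible}
A module $S\in\mathcal{S}$ is \emph{visible} if \eqref{intro:visible} has a positive definite solution $\Gamma$.
\end{defi}

A block diagonal change of basis $g$ replaces $a$ by $gag^{-1}$ and $\Gamma$ by $g\Gamma g^*$. So visibility depends only on the isomorphism class of the underlying module.

\begin{lem}\label{lem:alternative}
A module $S\in\mathcal{S}$ fails to be visible if and only if there is a block diagonal hermitian matrix $D$ such that
\[
B=\frac{1}{2\sqrt{-1}}(Da-a^*D)
\]
is positive semidefinite and nonzero.
\end{lem}
\begin{proof}
Let $\mathcal{B}$ be the real vector space of the matrices $B$ obtained as $D$ varies. We have
\[
\tr(\Gamma(Da-a^*D))=\tr(D(a\Gamma-\Gamma a^*)).
\]
So the hermitian solutions of \eqref{intro:visible} form the orthogonal complement $\mathcal{B}^\perp$ for the trace form. By the separation theorem for convex sets, $\mathcal{B}^\perp$ misses the open cone of positive definite matrices if and only if $\mathcal{B}$ contains a nonzero positive semidefinite matrix.
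\end{proof}

\begin{prop}\label{prop:invisible}
If $S\in\mathcal{S}$ is not visible, then $\sigma_S$ vanishes in every dimension.
\end{prop}
\begin{proof}
Let $D$ and $B$ be as in Lemma \ref{lem:alternative}. For any hermitian tuple $Z$, the matrices $D\pi_i\otimes Z_i$ are hermitian, so $w^*Bw$ is the imaginary part of $w^*Da_Zw$. Since $B$ is positive semidefinite, we obtain
\begin{equation}\label{eq:kerB}
a_Zw=0\ \Longrightarrow\ Bw=0.
\end{equation}

Fix $k$. We claim that there are a regular $Y$ and a border $C$ such that $Ba_Y^{-1}c$ is injective on $S\otimes\C^k$. Let $f\in S\otimes\C^k$ be nonzero, and choose $i$ and $u$ with $\xi=\pi_ifu\ne 0$. Apply Lemma \ref{lem:resolvent} to $\xi$ and to a nonzero row $\lambda$ of $B$. It gives a regular $Y$ and a vector $y$ such that $Ba_Y^{-1}(\xi\otimes y)\ne 0$. By \eqref{eq:rankone}, the border $C(i,u,y)$ satisfies $Ba_Y^{-1}cf\ne 0$. As $S\otimes\C^k$ is finite dimensional, finitely many of the maps $Ba_Y^{-1}c$ obtained in this way have zero common kernel. Take the direct sum of the corresponding tuples $Y$ and stack their borders. This proves the claim.

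By \eqref{eq:kerB} and Lemma \ref{lem:schur}, the tuple $X\#_{tC}Y$ is now regular for every $X\in\cH_k$ and every $t\ne 0$. Since $\cH_k$ is connected, $\sigma_S(X\#_{tC}Y)$ does not depend on $X$. If $X$ is regular and $t$ is small, it equals $\sigma_S(X)+\sigma_S(Y)$. Hence $\sigma_S$ takes the same value at any two regular points of $\cH_k$. By \eqref{eq:infinity}, that value is both $k\sign\Phi$ and $-k\sign\Phi$, so it is zero.
\end{proof}

\begin{prop}\label{prop:visible}
Let $S=S^0,S^1,\dots,S^r$ be distinct elements of $\mathcal{S}$ whose dimensions add up to at most $d$. Assume that $S$ is visible. Then there are $k\le(d+1)^3$ and $X\in\cH_k$ such that
\begin{itemize}
\item[i)] $\ker\cL_S(X)$ is spanned by a single surjective map $\gamma:\C^k\to S$;
\item[ii)] $X$ is regular for $S^1,\dots,S^r$.
\end{itemize}
\end{prop}
\begin{proof}
Call $(X,\gamma)$ a \emph{marked point} of size $k$ if $X\in\cH_k$ and $\gamma:\C^k\to S$ is a surjection with $a_X\gamma=0$. Put
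\[
\nu(X)=\sum_{j=0}^r\dim\ker\cL_{S^j}(X).
\]
We need a marked point with $\nu=1$.

We first construct a marked point of size $\dim S$. Let $\Gamma$ be a positive definite solution of \eqref{intro:visible} and write $\Gamma=\gamma\gamma^*$ with $\gamma$ invertible. By \eqref{intro:visible}, the matrix
\[
H_i=\pi_ia\Gamma+\Gamma a^*\pi_i-\pi_ia\Gamma\pi_i
\]
is hermitian and satisfies $\pi_iH_i=\pi_ia\Gamma$. Define hermitian matrices $X_i$ by
\[
X_i^t=-\gamma^{-1}H_i(\gamma^*)^{-1}.
\]
Then $\pi_i\gamma X_i^t=-\pi_ia\gamma$, so $a_X\gamma=0$ by \eqref{eq:asmaps}. This marked point has size at most $d$, and $\nu(X)\le d^2$.

Next let $(X,\gamma)$ be any marked point of size $k$ with $\nu(X)>1$. We construct one of size $k+d+1$ with smaller $\nu$. There are an index $j$ and a nonzero $f\in\ker\cL_{S^j}(X)$, with $f\notin\C\gamma$ if $j=0$. We claim that
\begin{equation}\label{eq:separate}
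\pi_i\gamma u=0\quad\text{and}\quad\pi_ifu\ne 0
\end{equation}
for some $i$ and some $u\in\C^k$.

Otherwise each $\pi_if$ factors through $\pi_i\gamma$. Then $f=g\gamma$ for a linear map $g:S\to S^j$ that commutes with the $\pi_i$. From \eqref{eq:asmaps} and $a_X\gamma=0$ we get
\[
0=a_Xf=(ag-ga)\gamma.
\]
As $\gamma$ is surjective, $g$ is a module homomorphism. By Schur's lemma, $g$ is zero if $j\ne 0$ and scalar if $j=0$. This contradicts the choice of $f$ and proves the claim.

Take $i$ and $u$ as in \eqref{eq:separate} and put $\xi=\pi_ifu$. Let $\Phi$ now denote the form of $S^j$, and apply Lemma \ref{lem:resolvent} to $S^j$, $\xi$ and $\lambda=\xi^*\Phi$. We obtain $Y\in\cH_{d+1}$, regular for all of $S^0,\dots,S^r$, and a vector $y$ such that
\[
(\xi\otimes y)^*\Phi a_Y^{-1}(\xi\otimes y)\ne 0.
\]
Let $C=C(i,u,y)$. By \eqref{eq:rankone} and \eqref{eq:separate}, $c\gamma=0$ and $cf=\xi\otimes y$. The first identity shows that $(X\#_{tC}Y,(\gamma,0))$ is a marked point for every $t$. The second shows that $f^*Qf\ne 0$, for $Q$ as in Lemma \ref{lem:schur}. Applying that lemma to each of $S^0,\dots,S^r$, we get $\nu(X\#_{tC}Y)<\nu(X)$ for small $t\ne 0$.

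After at most $d^2-1$ such steps we reach $\nu=1$. The size is then at most $d+(d^2-1)(d+1)\le(d+1)^3$.
\end{proof}

\section{The kernel of the \texorpdfstring{$\rho$}{rho}-invariant}\label{sec:kernel}

\begin{thm}\label{thm:main}
Let $V$ be a hermitian module of dimension $d$. The following are equivalent.
\begin{itemize}
\item[i)] $\sigma_V$ vanishes in every dimension.
\item[ii)] $\sigma_V$ vanishes in dimension $(d+1)^3$.
\item[iii)] $s_S(V)=0$ for every visible $S\in\mathcal{S}$.
\end{itemize}
\end{thm}
\begin{proof}
Clearly i) implies ii). By Lemma \ref{lem:additive} and Proposition \ref{prop:invisible}, iii) implies i).

Suppose that iii) fails. List the modules with nonzero coefficient in $[V]$ as $S=S^0,S^1,\dots,S^r$, with $S$ visible. They are composition factors of $V$, so their dimensions add up to at most $d$. Let $k$, $X$ and $\gamma$ be as in Proposition \ref{prop:visible}. Write $\Phi$ for the form of $S$, and define $Z\in\cH_k$ by $Z_i^t=\gamma^*\Phi\pi_i\gamma$. Since $\gamma$ is surjective and $\Phi$ is nonsingular, $Z\ne 0$.

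By \eqref{eq:asmaps}, the value of the form $\cL_S(X+tZ)$ at the vector $\gamma$ is $t\sum_i\tr(Z_i^2)$. Hence the simple eigenvalue $0$ of $\cL_S(X)$ crosses zero with positive derivative. So for small $t>0$, the points $X\pm tZ$ are regular for all the $S^j$, and
\[
\sigma_{S^j}(X+tZ)-\sigma_{S^j}(X-tZ)=
\begin{cases}2& j=0\\ 0& j>0.\end{cases}
\]
It follows that $\sum_js_{S^j}(V)\sigma_{S^j}$ is nonzero on a neighbourhood of one of these two points. By Lemma \ref{lem:additive}, $\sigma_V$ does not vanish in dimension $k$, and so it does not vanish in dimension $(d+1)^3$. Thus ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main}]
Apply Theorem \ref{thm:main} to $V_A$, and use Theorem \ref{thm:friedl} and Lemma \ref{lem:rhosigma}.
\end{proof}

\begin{coro}\label{coro:two}
Let $L$ and $L'$ be $F_m$-links of dimension $2q-1$. Then $\rho_L=\rho_{L'}$ on a dense subset of every $R_k$ if and only if $s_S(L)=s_S(L')$ for every visible $S$.
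\end{coro}
\begin{proof}
If $A$ and $A'$ are Seifert matrices of $L$ and $L'$, then $\rho_L-\rho_{L'}=\rho_{A\oplus(-A')}$. Apply Lemma \ref{lem:rhosigma} and Theorem \ref{thm:main} to $A\oplus(-A')$.
\end{proof}

\begin{coro}\label{coro:small}
If $S\in\mathcal{S}$ is not visible, then every $\Phi_i$ has signature zero and at least two of the $S_i$ are nonzero. In particular $m\ge 2$ and $\dim S\ge 4$.
\end{coro}
\begin{proof}
By Proposition \ref{prop:invisible} and \eqref{eq:infinity}, $\sign\Phi_i=0$ for all $i$, so each $\dim S_i$ is even. If only one $S_i$ were nonzero, an eigenvector of $a$ would span a proper submodule.
\end{proof}

\begin{rem}
For $m=1$, Corollary \ref{coro:small} says that every $S\in\mathcal{S}$ is visible, in agreement with the classical result for knots. For $m\ge 2$, the simple modules $V_{A_n}$ are not visible, by Proposition \ref{prop:vanish} and Theorem \ref{thm:main}. By Corollary \ref{coro:small}, they have the smallest dimension for which this can happen.
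\end{rem}

\end{document}
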